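# Virasoro constraints for Hodge integrals by counting degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin Wang proved three families of Virasoro constraints for the Hodge integrals of an arbitrary smooth projective variety, by separate computations in genus 0, genus 1 and genus at least 2. We obtain all three from one degree count. The argument proves more: in genus $g$, every $L_n^{\mathbb E}$-constraint holds whenever its Hodge insertions have total degree greater than $3g-3$.

## 1. The result

Let $X$ be a smooth projective variety of dimension $d$, and let $H=H^*(X;\mathbb C)$. As in [Wa], we assume $H^{\rm odd}=0$ to avoid signs. In general one reads everything with the usual sign rule for super vector spaces, as in [CG], and the proof is the same.

For $t(z)=\sum_{a\ge0}t_az^a$ with $t_a\in H$, the total Hodge potential is
$$
\mathcal D^{\mathbb E}(t,s)=\exp\sum_{g,m,\beta}\frac{\hbar^{2g-2}Q^\beta}{m!}\int_{[\overline{\mathcal M}_{g,m}(X,\beta)]^{\rm vir}}e^{\sum_{k\ge1}s_k\,\mathrm{ch}_{2k-1}(\mathbb E)}\prod_{i=1}^m\sum_a \mathrm{ev}_i^*(t_a)\,\psi_i^a .
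$$
Its value at $s=0$ is the descendant potential $\mathcal D$. The Faber–Pandharipande formula says that $\mathcal D^{\mathbb E}=U\mathcal D$ for an explicit operator $U$, recalled in §2.

Let $L_n$, $n\ge-1$, be the Virasoro operators of Eguchi–Hori–Xiong [EHX] and Katz. Following [Wa, §3.2], put $L_n^{\mathbb E}=UL_nU^{-1}$ and expand
$$
\Psi_n:=\frac{L_n^{\mathbb E}\mathcal D^{\mathbb E}}{\mathcal D^{\mathbb E}}=\frac{UL_n\mathcal D}{U\mathcal D}
=\sum_{g,m\ge0}\ \sum_{k_1,\dots,k_m\ge1}\hbar^{2g-2}\,\frac{s_{k_1}\cdots s_{k_m}}{m!}\,\Psi^{\mathbb E}_{g,n;k_1,\dots,k_m}(t). \tag{1}
$$
The Virasoro conjecture for Hodge integrals says that all these coefficients vanish.

### Previous results

By (1), the full conjecture is equivalent to the ordinary Virasoro conjecture $L_n\mathcal D=0$. Its semisimple case ([Wa, Theorem 1.2]; see also [LYZZ]) is therefore a restatement of the theorem of Givental and Teleman [Gi1, Te].

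The main results of [Wa] concern arbitrary $X$, for which the conjecture is open. They are Theorems 1.3, 1.4 and 1.5 of that paper:

* **(A)** $\Psi^{\mathbb E}_{0,n;k_1,\dots,k_m}=0$ for all $n$, $m$ and $k_i$.
* **(B)** $\Psi^{\mathbb E}_{1,1;k}=0$ for all $k\ge1$.
* **(C)** $\Psi^{\mathbb E}_{g,1;k}=0$ for $g\ge2$ and $k\ge\max\{g+1,\frac{3g-1}2\}$.

The case $m=0$ of (A) is due to Liu and Tian [LT], and Givental gave a short geometric proof of it [Gi2]. Statement (A) also follows from the work of Liu, Yang, Zhang and Zhou [LYZZ]. I know of no proof of (B) or (C) other than Wang's.

### What is new

**Theorem.** *For every $X$, every $g\ge0$, $n\ge-1$ and $m\ge0$,*
$$
\Psi^{\mathbb E}_{g,n;k_1,\dots,k_m}=0\qquad\text{whenever}\qquad\sum_{i=1}^m(2k_i-1)>3g-3 .
$$

For $g=0$ the inequality always holds, which gives (A). For $g=1$ it holds as soon as $m\ge1$, which gives (B). For $m=1$ it reads $k_1\ge\frac{3g-1}{2}$, which gives (C). The theorem also extends (B) and (C) from $L_1^{\mathbb E}$ to every $L_n^{\mathbb E}$, and from one Hodge insertion to any number.

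The proofs in [Wa, §§4–6] expand the constraints into correlators and cancel terms, through an induction and ten lemmas. They use the genus-zero Virasoro theorem, the genus-one topological recursion relation, the boundary formula for $\lambda_1$, and the vanishing of $\mathrm{ch}_{2k-1}(\mathbb E)$ for $k>g$. The proof below needs none of these and treats all genera at once.

Besides the formula $\mathcal D^{\mathbb E}=U\mathcal D$, we use the differential equations of the genus-zero two-point function, the comparison of descendants with ancestors, and the dimension of $\overline{\mathcal M}_{g,m}$. These three facts involve neither Virasoro constraints nor Hodge classes. They are also used in [Wa], where the comparison appears through the operator $T$.

The device of choosing the base point so that the ancestor variable $\bar t_0$ vanishes comes from the proof of the Eguchi–Xiong $3g-2$ property by Getzler [Ge] and Givental [Gi1, §5]. The conjugation of Virasoro operators by $S$ is due to Givental [Gi1, §8]. It is developed further in [CGT] and by Guo and Zhang [GZ].

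## 2. Standard background

Choose a basis $\phi_\alpha$ of $H$ adapted to the Hodge decomposition, and let $\tau=\sum\tau^\alpha\phi_\alpha$ be a further formal point of $H$. We work in the ring
$$\mathcal R=\mathbb C((\hbar))[[Q,\tau,t,s]].$$
A *scalar* is an element of $\mathbb C[[Q,\tau]]$. We write $\equiv$ for equality of operators up to an additive scalar.

### Quantization

We follow [Gi1, §2]. The Poincaré pairing gives $H((z^{-1}))$ the symplectic form $\Omega(f,g)=\operatorname{Res}\,(f(-z),g(z))\,dz$. Write
$$
f=\sum_{a\ge0}q_az^a+\sum_{a\ge0}p_a(-z)^{-a-1},\qquad q_a=t_a-\delta_{a,1}\mathbf 1 .
$$
Let $M$ be an infinitesimally symplectic operator with scalar coefficients that raises powers of $z$ by a bounded amount. Its quantization $\widehat M$, an operator on $\mathcal R$, is obtained from $\frac12\Omega(Mf,f)$ by substituting
$$
q_a\mapsto q_a/\hbar,\qquad p_a\mapsto\hbar\,\partial/\partial q_a,
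$$
with derivatives placed on the right. One has $[\widehat M_1,\widehat M_2]\equiv\widehat{[M_1,M_2]}$.

Let $\mu$ act on $H^{i,j}(X)$ as $i-d/2$, let $\rho$ be cup product with $c_1(X)$, and put $N=z\partial_z+\mu+\frac12$. The Virasoro operators are
$$
L_n=-\widehat{\ell_n}+\delta_{n,0}\,\kappa,\qquad \ell_n=z^{-1}(\rho+zN)^{n+1},
$$
where $\kappa=\frac1{24}\int_X\big(\frac{3-d}2c_d-c_1c_{d-1}\big)$. The operator in the formula $\mathcal D^{\mathbb E}=U\mathcal D$ ([FP]; [Gi1, Theorem 4.1]) is
$$
U=\exp\sum_{k\ge1}\frac{B_{2k}}{(2k)!}\,s_k\,\widehat{z^{2k-1}} .
$$

### The two-point function

Define $S=1+S_1z^{-1}+S_2z^{-2}+\cdots$ by
$$
(x,S_{a+1}y)=\sum_{l,\beta}\frac{Q^\beta}{l!}\,\langle x,\;y\psi^a,\;\tau,\dots,\tau\rangle_{0,l+2,\beta}.
$$
It is a symplectic operator, equal to $1$ at $Q=\tau=0$. Let $\star$ be the quantum product at $\tau$, and let $E=c_1(X)+(1-\frac d2-\mu)\tau$ be the Euler field. For $v=\sum v^\alpha\phi_\alpha$ with scalar coefficients, put $\partial_v=\sum v^\alpha\,\partial/\partial\tau^\alpha$. Then
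$$
z\,\partial_vS=v\star S,\qquad \partial_ES_a=aS_a+[S_a,\mu]+S_{a-1}\rho . \tag{2}
$$
The first identity is the quantum differential equation [Gi1, §6]. The second is the homogeneity of $S$, which is the divisor equation for $c_1(X)$ combined with the dimension constraint. (That constraint holds for the Hodge grading because the virtual class is algebraic.)

The second identity reads $\partial_ES=[S,N]+S\rho/z$. Together with the first it gives
$$
S(\rho+zN)S^{-1}=(E\star)+zN. \tag{3}
$$

### Ancestors

For $2g-2+m>0$, let $\bar\psi_1,\dots,\bar\psi_m$ be the pullbacks to $\overline{\mathcal M}_{g,m+l}(X,\beta)$ of the cotangent classes of $\overline{\mathcal M}_{g,m}$. The ancestor potential $\mathcal A$ is defined by
$$
\log\mathcal A=\sum_{2g-2+m>0}\ \sum_{l,\beta}\frac{\hbar^{2g-2}Q^\beta}{m!\,l!}\int_{[\overline{\mathcal M}_{g,m+l}(X,\beta)]^{\rm vir}}\prod_{i=1}^m\Big(\sum_a\mathrm{ev}_i^*(t_a)\,\bar\psi_i^a\Big)\prod_{i=m+1}^{m+l}\mathrm{ev}_i^*\tau .
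$$
Put $K=e^{-F_1(\tau)}\exp\big(\widehat{\log S}\big)$, where $F_1$ is the primary genus-one potential. The Kontsevich–Manin comparison ([KM]; [Gi1, Theorem 5.1 and Proposition 5.3]; proved in this form in [CG, Appendix 2]) states that
$$
\mathcal A=K\mathcal D,\qquad (K^{-1}G)(t)=e^{F_1(\tau)+W/2\hbar^2}\,G(\bar t),\qquad \bar t(z)=[S\,t(z)]_+-\tau . \tag{4}
$$
Here $G\in\mathcal R$ is arbitrary, $W$ is a quadratic form in the $q_a$ that does not depend on $G$, and $[\ \cdot\ ]_+$ discards negative powers of $z$.

Finally, quantization respects commutators up to scalars, so
$$
K\widehat MK^{-1}\equiv\widehat{SMS^{-1}},\qquad(\partial_vK)K^{-1}\equiv\widehat{(\partial_vS)S^{-1}}=\widehat{z^{-1}(v\star)} . \tag{5}
$$
To see this, apply the series $e^YZe^{-Y}=\sum_j\mathrm{ad}_Y^jZ/j!$ and $(\partial e^Y)e^{-Y}=\sum_j\mathrm{ad}_Y^j(\partial Y)/(j+1)!$ to $Y=\log S$ and to its quantization. They converge $(Q,\tau)$-adically.

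## 3. Proof of the theorem

Assign degrees
$$
\deg\hbar=-\tfrac32,\qquad\deg t_a=a-1,\qquad\deg s_k=2k-1,\qquad\deg Q=\deg\tau=0 .
$$
Since $\deg t_1=0$, the shifted variable $q_a$ is also homogeneous of degree $a-1$. Let $\mathcal R_{\le0}\subset\mathcal R$ be the subring of series all of whose monomials have degree at most $0$. It contains the scalars, is closed under convergent sums, and is preserved by every $\partial_v$.

**Lemma.** *If $M$ raises every power of $z$ by exactly $r$, then $\widehat M$ is homogeneous of degree $-r$.*

*Proof.* Under quantization, the coefficient of $z^j$ in $f$ becomes $q_j/\hbar$ if $j\ge0$, and $\pm\hbar\,\partial/\partial q_{-j-1}$ if $j<0$. In both cases it has degree $j+\frac12$. The form $\Omega(Mf,f)$ pairs the coefficients of $z^i$ and $z^j$ only when $i+j+r=-1$. So each term has degree $i+j+1=-r$. $\square$

In particular, $s_k\widehat{z^{2k-1}}$ has degree $0$, so $U$ preserves $\mathcal R_{\le0}$.

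**Step 1. $\mathcal A$ and $U\mathcal A$ are units of $\mathcal R_{\le0}$.**

A monomial $\hbar^{2g-2}t_{a_1}\cdots t_{a_m}$ has degree
$$\sum_i a_i-(3g-3+m)=\sum_i a_i-\dim\overline{\mathcal M}_{g,m}.$$
If this is positive, then $\prod_i\bar\psi_i^{a_i}=0$. Hence $\log\mathcal A\in\mathcal R_{\le0}$, and so $\mathcal A^{\pm1}\in\mathcal R_{\le0}$. The series $U\mathcal A$ lies in $\mathcal R_{\le0}$ and equals $\mathcal A$ at $s=0$. Its inverse therefore lies in $\mathcal R_{\le0}$ too, by the geometric series.

**Step 2. The operator $\bar L_n=KL_nK^{-1}$ satisfies $\bar L_n\mathcal A\in\mathcal R_{\le0}$.**

Let $v=E^{\star(n+1)}$. By (3),
$$
S\ell_nS^{-1}=z^{-1}\big((E\star)+zN\big)^{n+1}=z^{-1}(v\star)+\sum_{r=0}^nM_r ,
$$
where $M_r$ collects the terms with $r+1$ factors $zN$. Thus $M_r$ raises powers of $z$ by exactly $r$. By (5),
$$
-\bar L_n\equiv(\partial_vK)K^{-1}+\sum_{r=0}^n\widehat{M_r}.
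$$
Each $\widehat{M_r}$ preserves $\mathcal R_{\le0}$ by the lemma. Since $\mathcal A=K\mathcal D$ and $\mathcal D$ does not depend on $\tau$, the first term sends $\mathcal A$ to $\partial_v\mathcal A$, which lies in $\mathcal R_{\le0}$. This proves the claim.

Steps 1 and 2 give
$$
\Phi(t,\tau,s):=\frac{U\bar L_n\mathcal A}{U\mathcal A}\in\mathcal R_{\le0}.
$$

**Step 3. Return to descendants.**

The operator $S$ commutes with $z^{2k-1}$. By (5), $KUK^{-1}=\gamma U$ for a unit $\gamma$ that does not depend on $t$. By (4), $K^{-1}$ is the substitution $t\mapsto\bar t$ followed by multiplication by a fixed unit. Both units cancel in the quotient (1):
$$
\Psi_n(t,s)=\frac{K^{-1}(\gamma\,U\bar L_n\mathcal A)}{K^{-1}(\gamma\,U\mathcal A)}=\Phi(\bar t,\tau,s).
$$
The left side does not depend on $\tau$. We may therefore substitute for $\tau$ the solution of
$$
\tau=t_0+\sum_{a\ge1}S_a(\tau)\,t_a ,
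$$
which iteration determines as a power series in $Q$ and $t$ vanishing at $t=0$. By (4), this choice makes $\bar t_0=0$.

The only monomials of $\Phi$ that survive are then scalar multiples of
$$\hbar^{2g-2}\,s_{k_1}\cdots s_{k_m}\,t_{a_1}\cdots t_{a_l}\qquad\text{with all }a_j\ge1 .$$
Because $\Phi\in\mathcal R_{\le0}$, each of them satisfies
$$
\sum_i(2k_i-1)\ \le\ 3g-3-\sum_j(a_j-1)\ \le\ 3g-3 .
$$
The series substituted for $\tau$ and $\bar t$ involve neither $\hbar$ nor $s$. So $\hbar^{2g-2}s_{k_1}\cdots s_{k_m}$ occurs in $\Psi_n$ only if $\sum_i(2k_i-1)\le3g-3$. $\blacksquare$

**Remark.** In genus one, the theorem says that the coefficient of $\hbar^0$ in $\Psi_n$ is independent of $s$. The only genus-one case it leaves is $m=0$, where $\sum_i(2k_i-1)=3g-3$. That case is the ordinary genus-one Virasoro conjecture, which is not proved here.

## Appendix. The explicit operators

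The introduction of [Wa] presents $L_n^{\mathbb E}$ by an explicit formula. The proof above does not use it, but for completeness we check that it agrees with $UL_nU^{-1}$.

Write $(\mu+\frac12)\phi_\alpha=b_\alpha\phi_\alpha$. The vector $z^r\phi_\alpha$ has $N$-eigenvalue $r+b_\alpha$, and both $z$ and $\rho$ raise this eigenvalue by one. Hence
$$
\ell_n(z^r\phi_\alpha)=P_\alpha(r)\,z^r\phi_\alpha,\qquad P_\alpha(r)=z^{-1}\prod_{i=0}^n\big(\rho+(r+b_\alpha+i)z\big).
$$
Applying $[z^{2k-1},\,\cdot\,]$ replaces $P_\alpha$ by $-z^{2k-1}\Delta_{2k-1}P_\alpha$, where $\Delta_cP(r)=P(r+c)-P(r)$.

After quantization, an extra scalar arises only when a term with two derivatives meets a term quadratic in $q$. The only term quadratic in $q$ is $(\rho^{n+1}q_0,q_0)/2\hbar^2$, in $L_n$ itself. It contributes $\frac12\operatorname{tr}\rho^{n+1}=\frac12\delta_{n,-1}\chi(X)$ to $[\widehat z,L_n]$. Therefore
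$$
UL_nU^{-1}=-\widehat{\ell_n^{\mathbb E}}+\delta_{n,0}\,\kappa+\delta_{n,-1}\frac{\chi(X)}{24}s_1,
$$
where
$$
\ell_n^{\mathbb E}(z^r\phi_\alpha)=\Big[\exp\Big(-\sum_k\frac{B_{2k}}{(2k)!}\,s_kz^{2k-1}\Delta_{2k-1}\Big)P_\alpha\Big](r)\;z^r\phi_\alpha .
$$
The coefficient of $\rho^jz^{n-j}$ in $P_\alpha(r)$ is the elementary symmetric function $e_{n+1-j}(r+b_\alpha,\dots,r+b_\alpha+n)$. Expanding the exponential gives the formula of [Wa].
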